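# Low moments of critical holomorphic chaos: a sharp universality criterion and exact asymptotics without rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_N=[z^N]\exp(\sum_k X_kz^k/\sqrt k)$ with i.i.d. centred inputs of unit variance, and let $0<q<1$. We characterise all input laws for which $\mathbb E|A_N|^{2q}\asymp(\log N)^{-q/2}$, with no symmetry assumption. We obtain exact asymptotics, with explicit constants, in the exponential phases of Gu and Zhang, and we locate a further phase transition. Real inputs obey the Gaussian law in the light-tailed phase, but have a different exponent at the secondary critical point. The main tool is a limit theorem that is uniform in the value of $X_1$.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. complex random variables with $\mathbb EX=0$ and $\mathbb E|X|^2=1$. Define
$$\sum_{N\ge0}A_Nz^N=\exp\Big(\sum_{k\ge1}\frac{X_k}{\sqrt k}z^k\Big).$$
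Fix $0<q<1$. Implied constants may depend on $q$ and on the law of $X$.

### 1.1 Previous results

For standard complex Gaussian inputs, Soundararajan and Zaman [SZ], following Harper [Ha], proved
$$\mathbb E|A_N|^{2q}\asymp(\log N)^{-q/2}\qquad(N\ge2).\tag{1}$$
Atherfold and Najnudel [AN] found the limit law of $(\log N)^{1/4}A_N$ in that case, which together with (1) gives the moment asymptotics. Gorodetsky and Wong [GW] proved the analogous limit theorem for random multiplicative functions.

Gu and Zhang [GZ] treated rotationally invariant $X$. Their main theorem gives (1) when $\mathbb Ee^{\gamma|X|}<\infty$ for some $\gamma>2q$, and an asymptotic formula for stretched exponential laws. For a shifted exponential law of rate $\gamma$ they found the orders of magnitude
$$N^{1-q+q^2/2}(\log N)^{-q/2}\quad(\gamma=2q),\qquad N^{1/2-q}(2q/\gamma)^{2qN}\quad(\gamma<2q).$$
They asked for precise asymptotics (Question 6) and about real inputs (Question 7). For real Gaussian and Rademacher inputs, Gaussian-type behaviour was conjectured in [ASVZZ].

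Two recent preprints address critical measures and coefficient limits [P1], and almost sure bounds [P2], for non-Gaussian inputs. I have not had access to their full texts. In view of [P1], I claim no priority for the critical mass, the limit law, or the resulting moment asymptotics when $X$ is rotationally invariant and light-tailed.

### 1.2 Results

Put $\rho=\mathbb EX^2$, so that $\rho=1$ exactly when $X$ is real. Let $\mathcal N$ be an independent standard Gaussian, real if $\rho=1$ and circular complex otherwise. Set $d_q=\mathbb E|\mathcal N|^{2q}$. Write
$$\ell(t)=\log(e+t),\qquad H_K=\sum_{k\le K}\frac1k,\qquad F_{J,K}(z)=\exp\Big(\sum_{J<k\le K}\frac{X_kz^k}{\sqrt k}\Big).$$
Cutoffs need not be integers. For $x=Re^{-i\alpha}$ with $R\ge0$ (take $\alpha=0$ if $R=0$), put
$$s=\sqrt{1+R},\qquad \psi(x)=e^{2qR}s^{q^2-2q}\big(|\sin\alpha|+s^{-1}\big)^{-q^2\Re\rho},$$
$$f_K(z)=e^{xz}F_{1,K}(z),\qquad A_N(x)=[z^N]f_\infty(z).$$
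Thus $A_N(x)$ is $A_N$ conditioned on $X_1=x$. When $X$ is real, we only consider real $x$. Let $\mathcal W(U,V)$ be the infimum of $\mathbb E|U-V|^{2q}$ over all couplings.

**Theorem 1 (uniform limit theorem).** Assume
$$\mathbb Ee^{\gamma_0|X|}<\infty\quad\text{for some }\gamma_0>\sqrt2\,q.\tag{H}$$
Then the limit
$$M(x)=\lim_{K\to\infty}\sqrt{\log K}\,e^{-H_K}\int_{-\pi}^{\pi}|f_K(e^{i\theta})|^2\frac{d\theta}{2\pi}$$
exists in $L^q$, and $\Psi(x):=\mathbb EM(x)^q\asymp\psi(x)$. With $D=N-R$, the following hold uniformly in $x$ and $N$.

(a) For some $c_0>0$,
$$\mathbb E|A_N(x)|^{2q}\ll\begin{cases}\psi(x)\,\ell(D/s)^{-q/2},&D\ge0,\\ \psi(x)\,e^{-c_0|D|/s},&D<0.\end{cases}$$

(b) As $D/s\to\infty$, we have $\mathcal W\big(\ell(D/s)^{1/4}A_N(x),\sqrt{M(x)}\,\mathcal N\big)=o(\psi(x))$. In particular,
$$\mathbb E|A_N(x)|^{2q}\sim d_q\Psi(x)\,\ell(D/s)^{-q/2}.$$

Write $M=M(X_1)$. Taking $q$ small and integrating over $x$ shows that $(\log N)^{1/4}A_N\Rightarrow\sqrt M\,\mathcal N$ whenever $X$ has some exponential moment.

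**Theorem 2 (sharp criterion).** Let $X$ have any centred law of unit variance, and put
$$\tau_N=(\log N)^{q/2}\,\mathbb E\Big[\psi(X)\,\ell\Big(\frac{N-|X|}{\sqrt N}\Big)^{-q/2};\ \frac N2<|X|\le N\Big].$$
Then (1) holds **if and only if** $\mathbb E\psi(X)<\infty$ and $\tau_N$ is bounded. In that case,
$$\mathbb E|A_N|^{2q}\sim d_q\,\mathbb E[M^q]\,(\log N)^{-q/2}\tag{2}$$
holds if and only if $\tau_N\to0$.

In particular, (2) holds if $\mathbb E[\psi(X)\ell(|X|)^{q/2}]<\infty$. Since $\psi(x)\ll e^{2qR}s^{-2q(1-q)}$, it holds under the endpoint condition $\mathbb Ee^{2q|X|}<\infty$. This includes real Gaussian and Rademacher inputs.

For the last theorem, let $G$ be the Barnes function, let $\phi(t)=\mathbb Ee^{t\Re X}$, and put
$$\mathfrak p_q=e^{-q^2}\prod_{k\ge2}e^{-q^2/k}\phi(2q/\sqrt k),\qquad \mathfrak a_q=\frac{2^{q(q-3)/2}}{\pi^qG(1-q)}.$$

**Theorem 3 (exponential phases).** Suppose $\mathbb P(|X|>t)\sim\kappa t^\beta e^{-\gamma t}$, where $\kappa,\gamma>0$ and $\beta\in\mathbb R$.

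(i) Let $X$ be rotationally invariant and $\gamma=2q$. Put $\eta=1+\beta-q+q^2/2$ and $C_*=2q\kappa\,\Gamma(1+q)\,\mathfrak a_q\mathfrak p_q$. Then
$$\mathbb E|A_N|^{2q}\sim\begin{cases}\Gamma(1+q)\,\mathbb E[M^q]\,(\log N)^{-q/2},&\eta<0,\\[1mm] C_*\dfrac{4-2^{1+q/2}}{2-q}(\log N)^{1-q/2},&\eta=0,\\[2mm] C_*\,2^{q/2}\eta^{-1}N^\eta(\log N)^{-q/2},&\eta>0.\end{cases}$$

(ii) Let $X$ be real and $\gamma=2q$. Then the same three orders of magnitude hold, but with $\eta=1+\beta-q+q^2$.

(iii) Let $X$ be rotationally invariant and $r=\gamma/(2q)<1$. Then
$$\mathbb E|A_N|^{2q}\sim\kappa\sqrt{2q}\,(2\pi N)^{1/2-q}(N/r)^\beta r^{-2qN}\prod_{k\ge2}\phi(2qr^k/\sqrt k).$$

The new contributions are the uniformity in Theorem 1, the removal of rotational symmetry, the criterion in Theorem 2, and Theorem 3. They answer Question 6 of [GZ]; the case $q=1$ is treated at the end. They also answer Question 7 for $q<1$: estimate (1) survives for real inputs, while the secondary critical exponent changes from $1-q+q^2/2$ to $1-q+q^2$.

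The proofs use several known ideas. Conditioning on low modes and applying Parseval comes from [Ha, SZ]. Gaussian approximation after such conditioning appears in work on random multiplicative functions, for example [GW]. Lemma 4 combines Kahane's interpolation [Ka] with Lindeberg replacement for partition functions, as used for spin glasses [CH].

## 2. Conventions and quoted results

In Sections 3–6 we assume (H) and fix $c\in(0,1)$ with $\sqrt2qe^c<\gamma_0$. Let $\langle t\rangle=\operatorname{dist}(t,2\pi\mathbb Z)$.

We often use subadditivity of $t\mapsto t^q$ and the bound $\ell(ab)\le2\ell(a)\ell(b)$. With $p=\max(1,2q)$, the quantities $(\mathbb E|U|^{2q})^{1/p}$ and $\mathcal W^{1/p}$ satisfy the triangle inequality. Also, $\mathcal W$ is at most the mean of its conditional version.

For i.i.d. standard complex Gaussians $g_k$, put
$$Y^g_{J,K}(\theta)=2\Re\sum_{J<k\le K}\frac{g_ke^{ik\theta}}{\sqrt k},\qquad d\mu_{J,K}=\sqrt{\ell(K)}\,e^{Y^g_{J,K}-H_K+H_J}\frac{d\theta}{2\pi}.$$

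**(G) Critical Gaussian chaos** ([JS, Theorem 1.3], [DRSV]). As $K\to\infty$, $\mu_{0,K}$ converges weakly in probability to a nontrivial, almost surely atomless measure $\mu_{0,\infty}$. The total mass converges in $L^p$ for every $0<p<1$. Mollifying the field at scale $1/K$ gives the same limit.

Dividing by the factor from the first $J$ modes gives the same convergence for $\mu_{J,K}$ with $J$ fixed.

**(P) A polynomial central limit theorem.** Let $\xi_k$ be i.i.d. centred real random vectors with identity covariance and finite third moment. Let $P_n$ be real polynomials in their coordinates, with homogeneous parts of degrees $2\le d\le d_0$, in which every monomial uses distinct indices $k$. Represent each part by its symmetric coefficient tensor. Suppose $\operatorname{Var}P_n\to v$. Suppose also that each tensor, viewed as a matrix with $j$ row indices and $d-j$ column indices, has operator norm $o(1)$ for all $0<j<d$. Then $P_n\Rightarrow N(0,v)$.

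Indeed, the hypothesis makes all contraction norms and all influences tend to zero. The Gaussian case is then given by [NP, PT], and the general case by the invariance principle of [MOO].

**(RZ) An exact formula**, needed only for the value of $\mathfrak a_q$. Let $Y$ be the Gaussian field on $[0,1]$ with covariance $-2\log|u-u'|$. Let
$$\mu^*=\lim_{\epsilon\to0}\sqrt{\log(1/\epsilon)}\,e^{Y_\epsilon-\frac12\operatorname{Var}Y_\epsilon}\,du,$$
where $Y_\epsilon$ is a mollification. For $a\ge0$ and $0<q<1$,
$$\mathbb E\Big(\int_0^1u^a(1-u)^ad\mu^*\Big)^q=\frac{\pi^{-q/2}\,G(a+2)^2\,G(2a+4-2q)}{G(a+2-q)^2\,G(2a+4-q)\,G(1-q)}.\tag{3}$$
This is the critical limit of the Remy–Zhu formula [RZ, Theorem 1.1]. The normalisation comes from [La]: if $\mu^\vartheta$ is the chaos of $\sqrt\vartheta\,Y$, then $\Gamma(1-\vartheta)\mu^\vartheta\to\sqrt\pi\,\mu^*$ in probability as $\vartheta\uparrow1$. The Remy–Zhu formula at a slightly larger exponent supplies uniform integrability.

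## 3. A comparison lemma

Let $\omega$ be a finite nonzero measure on a compact metric space $\mathcal T$, and let $\chi:\mathcal T^2\to[-2,2]$ be measurable. For continuous real $Y$, set
$$Z(Y)=\int e^Yd\omega,\qquad\Phi(Y)=Z(Y)^{q-2}\iint\chi(t,t')\,e^{Y(t)+Y(t')}\,d\omega(t)\,d\omega(t').$$

**Lemma 4.** The following hold uniformly in $\mathcal T,\omega,\chi$.

(i) Let $J\ge1$ and $Y=\sum_{J<k\le K}2\Re(X_k\varphi_k)/\sqrt k$, where the $\varphi_k$ are continuous and $|\varphi_k|\le e^c$. Define $\widetilde Y$ by replacing the $X_k$ with centred Gaussians having the same real covariance matrix. Then
$$\mathbb EZ(\widetilde Y)^q\asymp\mathbb EZ(Y)^q,\qquad|\mathbb E\Phi(Y)-\mathbb E\Phi(\widetilde Y)|\ll J^{-1/2}\,\mathbb EZ(Y)^q.$$

(ii) Let $Y,Y'$ be continuous centred Gaussian fields whose covariances differ by at most $\delta$. Then
$$\mathbb EZ(Y')^q=e^{O(\delta)}\mathbb EZ(Y)^q,\qquad|\mathbb E\Phi(Y)-\mathbb E\Phi(Y')|\ll\delta e^{O(\delta)}\,\mathbb EZ(Y)^q.$$

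*Proof.* By the product rule, for $j\le3$ the $j$th derivative of $\Phi$ at $Y$ is a signed measure on $\mathcal T^j$ of total variation $O(Z(Y)^q)$. The choice $\chi=1$ gives $\Phi=Z^q$.

(i) Replace the variables one at a time. Let $h$ be the $k$th summand and $U$ the sum of the others. Since $k\ge2$, we have $\|h\|_\infty\le\sqrt2e^c|X_k|$. Also
$$e^{-q\|h\|_\infty}\le Z(U+th)^q/Z(U)^q\le e^{q\|h\|_\infty}\qquad(0\le t\le1).$$
Hence $\mathbb EZ(U+h)^q\asymp\mathbb EZ(U)^q$, both before and after replacement.

Expand $\Phi(U+h)$ to second order. The expectations of these terms are unchanged by the replacement. By (H), the remainder has expectation $O(k^{-3/2}\mathbb EZ(U)^q)$.

With $\chi=1$, this shows that each replacement multiplies $\mathbb EZ^q$ by $e^{O(k^{-3/2})}$. So all intermediate values of $\mathbb EZ^q$ are comparable. Summing the errors for general $\chi$ proves (i).

(ii) Take the fields independent and put $Y_u=\sqrt{1-u}\,Y+\sqrt u\,Y'$. By Gaussian integration by parts, $\frac d{du}\mathbb E\Phi(Y_u)$ is half the expected integral of the covariance difference against the second derivative of $\Phi$. It is therefore $O(\delta\,\mathbb EZ(Y_u)^q)$. Apply Gronwall's inequality with $\chi=1$, then integrate for general $\chi$. ∎

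## 4. The weighted mass

Put $\Lambda_{J,K}(t)=\sum_{J<k\le K}e^{ikt}/k$. For $1\le J\le K$, partial summation of geometric sums gives
$$\Lambda_{0,K}(t)=-\log(\langle t\rangle+1/K)+O(1),\qquad\Lambda_{J,K}(t)\ll\frac1{J\langle t\rangle},\tag{4}$$
$$\Lambda_{J,K}(t)=\int_J^Ke^{iyt}\frac{dy}y+O(1/J)\qquad(|t|\le1).\tag{5}$$
For Gaussian inputs with $\mathbb EX^2=\rho$, the field $\log|F_{J,K}(e^{i\theta})|^2$ has covariance
$$2\Re\Lambda_{J,K}(\theta-\theta')+2\Re\big(\rho\Lambda_{J,K}(\theta+\theta')\big).\tag{6}$$

**Lemma 5.** Let $1\le J\le K$ and $|\log r|\le c/K$. If $I$ is an arc of length $1/J$ containing $\theta_0$, then
$$\mathbb E\Big(\frac1K\int_I|F_{1,K}(re^{i\theta})|^2d\theta\Big)^q\asymp J^{q^2-2q}\big(|\sin\theta_0|+1/J\big)^{-q^2\Re\rho}\,\ell(K/J)^{-q/2}.$$

*Proof.* By Lemma 4(i) we may take the inputs Gaussian. The radius changes (6) by $O(1)$. Put $\delta=|\sin\theta_0|+1/J$.

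First suppose that $\operatorname{dist}(I,\pi\mathbb Z)\ge1/(2J)$ or $J\ge K/4$. Then $\langle\theta+\theta'\rangle+1/K\asymp\delta$ on $I^2$. Parametrise $I$ by $\theta_1+u/J$ with $0\le u\le1$. By (4), the covariance is
$$-2\log(|u-u'|+J/K)+2V+O(1),\qquad V=\log(2J)-\Re\rho\,\log\delta\ge0.$$
Up to $O(1)$, this is the covariance of $Y^g_{0,K/J}(u)$ plus an independent $N(0,2V)$ variable. By Lemma 4(ii), (G) and stationarity, the expectation is $\asymp e^{q^2V}J^{-2q}\ell(K/J)^{-q/2}$, as claimed.

In the remaining case $\delta\asymp1/J$. The claimed order is then $J^{-\epsilon_0}\ell(K/J)^{-q/2}$, where
$$\epsilon_0=2q-q^2(1+\Re\rho)>0.$$
The lower bound follows because $I$ contains an arc of length $1/(4J)$ to which the first case applies.

For the upper bound, measure angles from the nearby point of $\pi\mathbb Z$. Cover $I$ by the arcs $\pm[1/(2J_j),3/(2J_j)]$, where $J_j=2^jJ\le K$, together with a central arc of length $1/\max_jJ_j$. The first case applies to each. An arc of length $1/J_j$ contributes $O(2^{-j\epsilon_0}(j+1)^{q/2})$ times the claimed order, and this is summable. ∎

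Write $\psi_K=\psi(x)\ell(K/s)^{-q/2}$. Let $K\ge s$, $|\log r|\le c/K$ and $z=re^{i\theta}$. Since $R(r-\log r)=R+O(1)$, we have
$$r^{-2R}|e^{xz}|^2\ll e^{2R-c_1s^2\langle\theta-\alpha\rangle^2}$$
for some $c_1>0$. The left side is $\asymp e^{2R}$ when $\langle\theta-\alpha\rangle\le1/s$.

Cover the circle by arcs of length $1/s$. At distance at most $j/s$ from $\alpha$, the quantity $|\sin\theta|+1/s$ is within a factor $j+1$ of $|\sin\alpha|+1/s$. Summing Lemma 5 therefore gives
$$\mathbb E\Big(\frac{r^{-2R}}K\int(1+s\langle\theta-\alpha\rangle)^2|f_K(re^{i\theta})|^2d\theta\Big)^q\asymp\psi_K.\tag{7}$$
The same estimate holds without the factor $(1+s\langle\theta-\alpha\rangle)^2$.

Write $f_K=\sum_na_{n,K}z^n$, with $a_{n,K}=0$ for $n<0$. Parseval's identity at $r=e^{\pm c/K}$ yields
$$\mathbb EQ_K^q\ll\psi_K,\qquad\text{where }\ Q_K=\frac1K\sum_n|a_{n,K}|^2e^{2c|n-R|/K}.\tag{8}$$

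Define
$$d\nu_K=\sqrt{\ell(K/s)}\,e^{-H_K}|f_K(e^{i\theta})|^2\frac{d\theta}{2\pi}.$$
Let $Z_K$ be its total mass, and let $Z_K^*$ be the largest mass of an arc of length $1/K$. By (7), $\mathbb EZ_K^q\asymp\psi(x)$.

**Proposition 6.** As $K/s\to\infty$, uniformly in $x$ and $K'\ge K$,
$$\mathbb E|Z_K-Z_{K'}|^q+\mathbb E(Z_K^*)^q=o(\psi(x)).$$

*Proof. Step 1: localisation.* Fix a large $T$ and let $K\ge Ts$. By (7), the set $\{\langle\theta-\alpha\rangle>T/s\}$ has mass with $q$th moment $O(T^{-2q}\psi(x))$, under both $\nu_K$ and $\nu_{K'}$.

For the arcs of length $1/(Ts)$ centred at $0$ and $\pi$, the corresponding bound is $O(T^{-\epsilon_0}\ell(T)^{q/2}\psi(x))$. This follows from Lemma 5 by comparison with the concentric arcs of length $1/s$.

The rest of the circle is a union of $O(T)$ arcs $I$ with disjoint interiors. Each has length at most $1/s$ and distance at least $1/(2Ts)$ from $\pi\mathbb Z$. It suffices to treat one such $I$, with $T$ fixed. Put
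$$\zeta=\nu_K(I),\qquad\zeta'=\nu_{K'}(I),\qquad \Pi=\nu_K^{\otimes2}\{(\theta,\theta')\in I^2:|\theta-\theta'|\le1/K\},$$
$$\Xi=(\zeta-\zeta')^2+\Pi,\qquad\Phi=(\zeta+\zeta')^{q-2}\,\Xi.$$
Every subarc of $I$ of length at most $1/K$ has $\nu_K$-mass at most $\sqrt\Pi$. So we need $\mathbb E\,\Xi^{q/2}=o(\psi(x))$. By Hölder's inequality,
$$\mathbb E\,\Xi^{q/2}\le(\mathbb E\Phi)^{q/2}\big(\mathbb E(\zeta+\zeta')^q\big)^{1-q/2}.$$
It is therefore enough to prove $\mathbb E\Phi=o(\psi(x))$.

*Step 2: replacement.* Fix an integer $B\ge T$, put $J=Bs$, and take $K\ge J$. Condition on $(X_k)_{k\le J}$. As a function of the remaining modes, $\Phi$ has the form in Lemma 4, on two disjoint copies of $I$.

Make those modes Gaussian, and parametrise $I$ by $\theta_1+u/s$ with $0\le u\le u_1\le1$. By (4), the second term of (6) is $O(T/B)$. By (5), for $K''\in\{K,K'\}$,
$$\Lambda_{Bs,K''}((u-u')/s)=\Lambda_{B,K''/s}(u-u')+O(1/B).$$
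So the joint covariance of the two fields differs by $O(T/B)$ from that of $(Y^g_{B,K/s},Y^g_{B,K'/s})$. Let $\Phi^g$ be the result of substituting this pair. Lemma 4 gives
$$\mathbb E\Phi=\mathbb E\Phi^g+O\big((B^{-1/2}+T/B)\psi(x)\big).\tag{9}$$

*Step 3: the Gaussian estimate.* In $\Phi^g$, the measure $\nu_{K''}$ has been replaced by
$$(1+o(1))\,s^{-2}e^{-H_B}\,W(\theta_1+u/s)\,d\mu_{B,K''/s}(u),\qquad W(\theta)=|f_J(e^{i\theta})|^2.$$
Here $1+o(1)$ is a deterministic constant.

We have $W=|\tilde f|^2$, where $\tilde f=\sum_na_{n,J}e^{i(n-\lfloor R\rfloor)\theta}$. By the definition of $Q_J$, $\|\tilde f\|_2^2\ll JQ_J$ and $\|\tilde f'\|_2^2\ll J^3Q_J$. Hence
$$\|W\|_\infty+\int|W'|\ll J^2Q_J.$$

Let $\Sigma$ be the sum of the total masses of $\mu_{B,K/s}$ and $\mu_{B,K'/s}$. Put
$$\Delta=\sup_{0\le u\le1}\big|(\mu_{B,K/s}-\mu_{B,K'/s})[0,u]\big|+\sup_{|I'|\le2s/K}\mu_{B,K/s}(I')+o(1)\Sigma,$$
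where the last term accounts for the factors $1+o(1)$ above. Then $\Delta\ll\Sigma$. Since the limit in (G) is atomless, $\Delta\to0$ in probability.

In the Gaussian model, integration by parts gives $\Xi\ll_BQ_J^2\Delta\Sigma$. Also $\Phi^g\le2\,\Xi^{q/2}$, because $\Xi\le2(\zeta+\zeta')^2$. By independence, (8), and the uniform integrability in (G),
$$\mathbb E\Phi^g\ll_B\psi(x)\,\mathbb E(\Delta\Sigma)^{q/2}=o(\psi(x)).$$
Now let $B\to\infty$ in (9). ∎

For fixed $x$ we have $\ell(K/s)\sim\log K$. Proposition 6 therefore shows that $M(x)$ exists and that $\Psi\asymp\psi$. Letting $K'\to\infty$ also gives
$$\mathbb E|Z_K-M(x)|^q=o(\psi(x))\qquad\text{uniformly as }K/s\to\infty.\tag{10}$$

## 5. The high modes

**Lemma 7.** There is $k_0$ such that the following holds for $K\ge k_0$. Let $(K',r)$ be $(2K,e^{c/K})$, $(\infty,e^{-c/K})$ or $(\infty,e^{-c/(4K)})$. Put $e_n=[z^n]F_{K,K'}$. Then, for every finitely supported sequence $b$,
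$$\mathbb E\Big|\sum_{n\ge1}b_nr^ne_n\Big|^2\ll\frac1K\sum_n|b_n|^2.$$

*Proof.* For $P=\sum P_{nm}z^nw^m$, define
$$\|P\|_*=\sum_{n,m}|P_{nm}|+K\max\Big(\sup_{n\ge1}\sum_m|P_{nm}|,\ \sup_{m\ge1}\sum_n|P_{nm}|\Big).$$
This norm is submultiplicative, because $n_1+n_2\ge1$ forces $n_1\ge1$ or $n_2\ge1$. By Schur's test, the matrix $(P_{nm})_{n,m\ge1}$ has operator norm at most $\|P\|_*/K$.

Near the origin,
$$\log\mathbb Ee^{uX+v\bar X}=\tfrac12\rho u^2+uv+\tfrac12\bar\rho v^2+\sum_{i+j\ge3}\kappa_{ij}u^iv^j,\qquad|\kappa_{ij}|\le C^{i+j}.$$
Put $u_k=(rz)^k/\sqrt k$ and $v_k=(rw)^k/\sqrt k$. For $K<k\le K'$ we have $\sum r^{2k}/k\ll1$ and $\max r^{2k}/k\ll1/K$. Each row or column of positive index in $\sum_ku_k^iv_k^j$ has at most one nonzero entry. Hence
$$\Big\|\sum_ku_k^iv_k^j\Big\|_*\le C^{i+j}K^{1-(i+j)/2}\qquad(i+j\ge2).$$

Write $F=F_{K,K'}$, and let $\bar F$ have the conjugate coefficients. For $k_0$ large, independence gives
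$$\mathbb E\,F(rz)\bar F(rw)=\exp\sum_k\big(\tfrac12\rho u_k^2+u_kv_k+\tfrac12\bar\rho v_k^2\big)+O(K^{-1/2})\tag{11}$$
in the norm $\|\cdot\|_*$. The right side has norm $O(1)$, which proves the lemma. ∎

From now on $e_n=[z^n]F_{K,\infty}$ and $\hat b(\theta)=\sum_nb_ne^{in\theta}$.

**Lemma 8.** There are positive numbers $\varepsilon_L$, tending to $0$ as $L\to\infty$, with the following property. Fix $L\ge4$ and let $K\to\infty$ through integers. Let $b=b^{(K)}$ be supported in $[LK/2,2LK]$, and real if $X$ is real. Suppose
$$\sum_n|b_n|^2\le K,\qquad\|\hat b\|_\infty=o(K).$$
Put $S=\sum b_ne_n$ and $v=e^{-H_K}\sum|b_n|^2$. Then $\limsup\mathcal W(S,\sqrt v\,\mathcal N)\le\varepsilon_L$.

*Proof.* Put
$$\lambda(t)=\sum_{k>K}\frac{t^k}k,\qquad h(z)=e^{\rho\lambda(z^2)/2}=\sum_jh_jz^j,\qquad P(z)=\prod_{k>K}\Big(1+\frac{X_kz^k}{\sqrt k}\Big).$$

*Step 1: reduction to a multilinear polynomial.* The proof of (11) also applies when either exponential is replaced by $1+uX$ or $1+v\bar X$. This deletes the corresponding pure quadratic term. Consequently,
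$$\mathbb E\,(F-P)(z)\,(\bar F-\bar P)(w)=(h(z)-1)(\bar h(w)-1)e^{\lambda(zw)}+\text{error}.$$
In the same way, $\mathbb EP(z)\bar P(w)=e^{\lambda(zw)}+\text{error}$ and $\mathbb EP(z)P(w)=e^{\rho\lambda(zw)}+\text{error}$. On indices in $[1,2LK]$, each error matrix has operator norm $O_L(K^{-3/2})$.

Thus $S'=\sum b_n[z^n]P$ satisfies
$$\mathbb E|S-S'|^2=\sum_{m\le2LK}\big([t^m]e^{\lambda(t)}\big)\Big|\sum_{j\ge1}b_{m+j}h_j\Big|^2+o(1).$$
The weights in this sum add up to $O_L(1)$. In the definition of $h$ we may truncate $\lambda$ at $2LK$. After this truncation, (4) gives $|h(e^{i\theta})-1|\ll_L(1+K\langle2\theta\rangle)^{-1}$. Each inner sum is therefore at most
$$\|\hat b\|_4\|h-1\|_{4/3}\ll_L\|\hat b\|_\infty^{1/2}K^{1/4}K^{-3/4}=o(1).$$
So $S-S'\to0$ in $L^2$.

The linear part of $S'$ has variance $\sum|b_k|^2/k\le2/L$. Remove it and call the remainder $S''$.

*Step 2: asymptotic normality.* The degrees in $S''$ satisfy $2\le d\le2L$. Up to the factor $1/d!$, its degree-$d$ tensor is
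$$b_{k_1+\dots+k_d}(k_1\cdots k_d)^{-1/2},\qquad K<k_i\le2LK,$$
restricted to distinct indices.

Without that restriction, each flattening equals $U_j^{\mathsf T}\mathsf HU_{d-j}$. Here $\mathsf H=(b_{n+m})_{n,m}$ has norm at most $\|\hat b\|_\infty$. The map $U_j$ sends the basis vector indexed by $(k_1,\dots,k_j)$ to $(k_1\cdots k_j)^{-1/2}$ times the basis vector indexed by $k_1+\dots+k_j$. Hence
$$\|U_j\|^2=\max_n\sum_{k_1+\dots+k_j=n}(k_1\cdots k_j)^{-1}\ll_L1/K.$$
The flattening therefore has norm $o(1)$. The entries with repeated indices have total squared modulus $\ll_LK^{-d}K^{d-2}\sum|b_n|^2\le1/K$, so they can be removed.

Write $X_k$ as a fixed complex linear combination of one or two orthonormal real variables. Then (P) applies to every real linear functional of $S''$. Along any subsequence on which its covariance converges, $S''$ converges in law to the corresponding Gaussian. It also converges in $\mathcal W$, since its second moments are bounded and $2q<2$.

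*Step 3: the covariance.* Let $w_n(\rho)=[t^n](e^{\rho\lambda}-1-\rho\lambda)$. By Step 1,
$$\mathbb E|S''|^2=\sum|b_n|^2w_n(1)+o(1),\qquad\mathbb E(S'')^2=\sum b_n^2w_n(\rho)+o(1).$$
We claim that, as $K\to\infty$ and $n/K\to\infty$,
$$w_n(1)=e^{-H_K}+o(1/K),\qquad w_n(\rho)=o(1/K)\quad(\rho\ne1).\tag{12}$$

Use the two expressions
$$\lambda(t)=\int_0^t\frac{u^K}{1-u}\,du=-\log(1-t)-\sum_{k\le K}\frac{t^k}k,$$
and move the Cauchy contour to the circle $|t|=1+1/K$, slit along $[1,1+1/K]$.

On the circle, $|\lambda(t)|\ll(1+K|\arg t|)^{-1}$. This follows from the first expression when $|\arg t|\ge1/K$, and from the second otherwise. Since $e^{\rho\lambda}-1-\rho\lambda\ll|\lambda|^2$ there, the circle contributes $O(K^{-1}(1+1/K)^{-n})$.

On the slit, the term $\rho\lambda$ contributes $O(1/n)$. If $\rho\ne1$, then $\Re\rho<1$, and $e^{\rho\lambda}$ contributes
$$\ll\int_0^{1/K}(Ky)^{-\Re\rho}(1+y)^{-n}dy=o(1/K).$$
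Finally, $e^{\lambda}$ is meromorphic, and its pole at $1$ contributes $e^{-H_K}$. This proves (12).

For large $K$, the covariance matrices of $S''$ and $\sqrt v\,\mathcal N$ thus differ by an amount that tends to $0$ as $L\to\infty$. Since $v\le1$, the lemma follows. ∎

## 6. Proof of Theorem 1

**Part (a).** Let $K_0=\max(s,k_0)\asymp s$ and $K\ge K_0$. We have
$$a_{N,K'}-a_{N,K}=\sum_{n\ge1}a_{N-n,K}\,[z^n]F_{K,K'}.$$
Condition on $f_K$ and apply Lemma 7 with $r=e^{\pm c/K}$. The conditional second moment is
$$\ll r^{-2N}K^{-1}\sum_m|a_{m,K}|^2r^{2m}\le r^{-2D}Q_K.$$
Jensen's inequality and (8) give
$$\mathbb E|a_{N,2K}-a_{N,K}|^{2q}\ll e^{-2qcD/K}\psi_K,\tag{13}$$
$$\mathbb E|A_N(x)-a_{N,K}|^{2q}\ll e^{2qcD/K}\psi_K.\tag{14}$$

Next use Cauchy's formula, followed by Cauchy–Schwarz with the weight in (7). Since $\int(1+s\langle\theta-\alpha\rangle)^{-2}d\theta\ll1/s$, we get
$$\mathbb E|a_{N,K}|^{2q}\ll e^{-2qc|D|/K}\psi(x)\qquad(K_0\le K\le2K_0).\tag{15}$$
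If $D\le K_0$, then (14) and (15) with $K=K_0$ prove (a).

If $K_0\le K\le D$, telescope along $K,K/2,K/4,\dots$ down to $[K_0,2K_0)$. Using (13), (15) and $\psi_{K/2^j}\ll(j+1)^{q/2}\psi_K$, we obtain
$$\mathbb E|a_{N,K}|^{2q}\ll e^{-2qcD/K}\psi_K.\tag{16}$$
Taking $K=D$ in (14) and (16) completes (a).

**Part (b).** Fix a large $L$ and put $K=\lfloor D/L\rfloor$. Then $K/s\to\infty$ and $\ell(K/s)\sim\ell(D/s)$. Write $a_m=a_{m,K}$ and $Q=Q_K$. Define
$$b_n=Q^{-1/2}a_{N-n}\,\mathbf 1_{\{D/2\le n\le3D/2\}}.$$
For large $K$, this sequence is supported in $[LK/2,2LK]$, and $\sum|b_n|^2\le K$. Let $S$ and $v$ be as in Lemma 8.

*Truncation.* The difference $A_N(x)-a_N-\sqrt Q\,S$ consists of the terms $a_me_n$ with $m+n=N$, $n\ge1$ and $|m-R|>D/2$. For these terms $n\le3|m-R|$. Lemma 7 with $r=e^{-c/(4K)}$ bounds the conditional second moment of their sum by a constant times
$$\frac1K\sum_{|m-R|>D/2}|a_m|^2e^{3c|m-R|/(2K)}\le e^{-cL/4}Q.$$
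Together with (16), this gives
$$\mathbb E|A_N(x)-\sqrt Q\,S|^{2q}\ll e^{-qcL/4}\psi_K.\tag{17}$$
The definition of $Q$ also gives
$$Qv=\ell(K/s)^{-1/2}Z_K+O(e^{-cL}Q).\tag{18}$$

*The supremum of $\hat b$.* Up to reflection and a unimodular factor, $\sqrt Q\,\hat b$ is the convolution of $f_K$ with a modulated Dirichlet kernel. This kernel is $O_L(K/(1+K\langle\theta\rangle))$.

Split the circle into equal arcs $I_j$ of length between $1/(2K)$ and $1/K$, indexed by signed position relative to the evaluation point. Put $p_j=\int_{I_j}|f_K|^2$. By Cauchy–Schwarz and Hölder,
$$\sqrt Q\,|\hat b|\ll_L\sqrt K\sum_j\frac{\sqrt{p_j}}{1+|j|}\ll\sqrt K\Big(\max_jp_j\sum_jp_j\Big)^{1/4}.$$
Since $\sum p_j\ll KQ$ and $\max p_j\ll K\ell(K/s)^{-1/2}Z_K^*$, it follows that
$$Q\,(\|\hat b\|_\infty/K)^4\ll_L\ell(K/s)^{-1/2}Z_K^*.\tag{19}$$

*Conclusion.* By Lemma 8, argued by contradiction, there is $\delta_L>0$ with the following property. For large $K$, conditionally on $f_K$,
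$$\mathcal W(S,\sqrt v\,\mathcal N)\le2\varepsilon_L\quad\text{whenever }\|\hat b\|_\infty\le\delta_LK.$$
On the complementary event, this conditional cost is $O_L(1)$ by Lemma 7, and $Q\ll_L\ell(K/s)^{-1/2}Z_K^*$ by (19). Therefore (8) and Proposition 6 give
$$\mathcal W(\sqrt Q\,S,\sqrt{Qv}\,\mathcal N)\ll(\varepsilon_L+o(1))\psi_K.$$

Combine this with (10), (17), (18) and $|\sqrt y-\sqrt{y'}|^2\le|y-y'|$. We obtain
$$\limsup_{D/s\to\infty}\frac{\mathcal W\big(\ell(D/s)^{1/4}A_N(x),\sqrt{M(x)}\,\mathcal N\big)}{\psi(x)}\ll\varepsilon_L+e^{-qcL/4},$$
with an implied constant independent of $L$. Let $L\to\infty$. ∎

## 7. Proof of Theorem 2

Each side of the equivalence implies (H). This is clear if $\mathbb E\psi(X)<\infty$. If (1) holds, then $\mathbb E|\sum A_Nz^N|^{2q}<\infty$ for $|z|<1$. This sum is the product of the independent nonvanishing factors $e^{X_1z}$ and $F_{1,\infty}(z)$. Hence $\mathbb Ee^{2q\Re(Xz)}<\infty$ for all $|z|<1$. Using finitely many directions, we get $\mathbb Ee^{\gamma|X|}<\infty$ for every $\gamma<2q$.

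So assume (H). Put $m_N(x)=(\log N)^{q/2}\mathbb E|A_N(x)|^{2q}$. For $R\le N/2$ we have $D/s\gg\sqrt N$. Theorem 1 therefore gives
$$\mathbb E[m_N(X);|X|\le N/2]\longrightarrow d_q\mathbb E\Psi(X)=d_q\mathbb EM^q\in(0,\infty].$$
Here we use dominated convergence if $\mathbb E\psi(X)<\infty$, and Fatou's lemma otherwise. Thus $\mathbb E\psi(X)<\infty$ is necessary for (1). Assume it from now on.

Each moment $\mathbb E|A_N|^{2q}$ is finite by Theorem 1(a). It is positive because $A_N-X_N/\sqrt N$ is independent of $X_N$. It remains to compare $\tau_N$ with
$$U_N=\mathbb E[m_N(X);|X|>N/2].$$

Put $N_j=\lceil(\sqrt N+j)^2\rceil$. If $N$ is large and $N_{j-1}<R\le N_j$, then
$$R>N_j/2,\qquad N_j-R\ll\sqrt{N_j},\qquad(R-N)/s\gg j-1.$$
Theorem 1(a) gives, for some $c_2>0$,
$$U_N\ll\tau_N+\sum_{j\ge1}e^{-c_2j}\tau_{N_j}.$$

Conversely, let $N'=N+\lceil C\sqrt N\rceil$, with $C$ large and fixed. For $N/2<R\le N$, Theorem 1(b) gives
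$$m_{N'}(x)\gg(\log N)^{q/2}\,\psi(x)\,\ell\big((N-R)/\sqrt N\big)^{-q/2}.$$
Hence
$$\tau_N\ll U_{N'}+\mathbb E[\psi(X);N/2<|X|\le N'/2]=U_{N'}+o(1).$$
So $U_N$ is bounded exactly when $\tau_N$ is bounded, and $U_N\to0$ exactly when $\tau_N\to0$. ∎

## 8. Proof of Theorem 3

**Lemma 9.** Suppose $X$ is rotationally invariant and satisfies (H). Put $\sigma=q-q^2/2$. Then, as $R\to\infty$,
$$\Psi(x)\sim\mathfrak a_q\mathfrak p_q\,e^{2qR}R^{-\sigma}.$$

*Proof.* We may take $x=R$. Put $\Psi_J(R)=\mathbb E\big(\int e^{2R\cos\theta}d\mu_{J,\infty}\big)^q$.

For fixed $y$, the Barnes expansion gives
$$\log\frac{G(z+1+y)}{G(z+1)}=y\big(z\log z-z+\tfrac12\log2\pi\big)+\tfrac{y^2}2\log z+o(1).$$
Insert this in (3) and translate the interval to $[-\frac12,\frac12]$. As $a\to\infty$,
$$\mathbb E\Big(\int(1-4u^2)^ad\mu^*\Big)^q\sim\frac{2^{q/2}}{G(1-q)}(8a)^{-\sigma}.\tag{20}$$

Fix a small $\delta>0$. The region $|u|>\delta$ contributes an exponentially small amount, both to (20) and to $e^{-2qR}\Psi_0(R)$. On $[-\delta,\delta]$, the weight $e^{2R(\cos u-1)}$ lies between the two weights $(1-4u^2)^{R(1\pm C\delta^2)/4}$. There the covariances $-2\log|e^{iu}-e^{iu'}|$ and $-2\log|u-u'|$ differ by $O(\delta^2)$.

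Apply Lemma 4(ii) to the mollified fields and pass to the limit. Uniform integrability follows from (G) and the same comparison at a larger exponent. Letting $R\to\infty$ and then $\delta\to0$ gives
$$\Psi_0(R)\sim e^{2qR}(2\pi)^{-q}\frac{2^{q/2}(2R)^{-\sigma}}{G(1-q)}=\mathfrak a_qe^{2qR}R^{-\sigma}.$$

Now fix an integer $J$. Since $\rho=0$, Lemma 4(i) and (G) give, uniformly in $R$,
$$\Psi(R)=(1+O(J^{-1/2}))\,\mathbb E\Big(\int e^{2R\cos\theta}e^{-H_J}|F_{1,J}(e^{i\theta})|^2d\mu_{J,\infty}\Big)^q.$$
Stationarity and subadditivity give $\Psi_J(R)\gg_Je^{2qR}R^{-1/2}$ for $R\ge1$. So the integral localises at $\theta=0$: for continuous $W\ge0$,
$$\Psi_J(R)^{-1}\,\mathbb E\Big(\int We^{2R\cos\theta}d\mu_{J,\infty}\Big)^q\longrightarrow W(0)^q.$$
The left side is at most $\|W\|_\infty^q$.

Apply this conditionally to $W=|F_{1,J}|^2$ and to $W=e^{Y^g_{0,J}}$. Dominated convergence is justified by (H). Every limit point of $\Psi(R)/\Psi_0(R)$ is then
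$$(1+O(J^{-1/2}))\,e^{-q^2H_J}\prod_{2\le k\le J}\phi(2q/\sqrt k).$$
Let $J\to\infty$. ∎

**Parts (i) and (ii).** Condition (H) holds because $2q>\sqrt2q$. Let $\sigma=q-q^2/2$ in (i) and $\sigma=q-q^2$ in (ii). In both cases
$$\psi(x)\asymp e^{2qR}(1+R)^{-\sigma},\qquad\eta=1+\beta-\sigma.$$
If $\eta<0$, then $\mathbb E[\psi(X)\ell(|X|)^{q/2}]<\infty$ and Theorem 2 applies.

Let $\eta\ge0$, and put $\Theta(t)=\mathbb E[e^{2q|X|}(1+|X|)^{-\sigma};|X|\le t]$. The tail assumption and integration by parts give
$$\Theta(t)\sim2q\kappa\int_1^tu^{\eta-1}du,\qquad\Theta(t+1)-\Theta(t)\ll t^{\eta-1}.$$
By Theorem 1(a), the range $|X_1|>N-N/\log N$ contributes $O(N^\eta/\log N)$, which is negligible. In the remaining range Theorem 1(b) applies uniformly, and
$$\ell(D/s)=\log N-\tfrac12\log(1+R)+O(\log\log N).$$
Bounded values of $R$ are negligible because $\Theta(t)\to\infty$. In case (i), Lemma 9 now gives
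$$\mathbb E|A_N|^{2q}\sim\Gamma(1+q)\,\mathfrak a_q\mathfrak p_q\int_0^N\big(\log N-\tfrac12\log(1+t)\big)^{-q/2}d\Theta(t).$$
In case (ii), the moment is comparable to the same integral, since $\Psi\asymp\psi$.

Consider $\log(1+t)/\log N$ under the probability measure $d\Theta/\Theta(N)$ on $[0,N]$. It tends to $1$ if $\eta>0$, and to the uniform law on $[0,1]$ if $\eta=0$. Since
$$\int_0^1(1-u/2)^{-q/2}du=\frac{4-2^{1+q/2}}{2-q},$$
both parts follow.

**Part (iii).** Put $u_N=\mathbb E|X|^{2qN}/(N!)^{2q}$. The tail assumption gives $\mathbb E|X|^p\sim\kappa p\,\Gamma(p+\beta)\gamma^{-p-\beta}$ as $p\to\infty$. By Stirling's formula,
$$u_N\sim\kappa\sqrt{2q}\,(2\pi N)^{1/2-q}(N/r)^\beta r^{-2qN}.\tag{21}$$
By rotation invariance we may replace $X_1$ by $|X_1|$. Then
$$A_N=\sum_{j=0}^NB_j\frac{|X_1|^{N-j}}{(N-j)!},\qquad B_j=[z^j]F_{1,\infty}.$$

Choose $r<r_1<r_2<1$ with $r_2^2<\sqrt2\,r$. Cauchy's estimate gives
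$$|B_j|\le r_2^{-j}\exp\sum_{k\ge2}|X_k|r_2^k/\sqrt k,$$
so $\mathbb E|B_j|^{2q}\ll r_2^{-2qj}$. By (21), $u_{N-j}/u_N\ll r_1^{2qj}$ for $0\le j\le N$. The sum of the terms with $j>j_0$ therefore has $2q$th moment $O((r_1/r_2)^{2qj_0}u_N)$.

Now bias the law of $X_1$ by $|X_1|^{2qN}$. Under this law, the $j$th moment of $(N/|X_1|)^{2q}$ is asymptotic to $u_{N-j}/u_N$, which tends to $r^{2qj}$. Hence $N/|X_1|\to r$ in every $L^p$ with $p<\infty$. Letting $N\to\infty$ and then $j_0\to\infty$, we obtain
$$\frac{\mathbb E|A_N|^{2q}}{u_N}\longrightarrow\mathbb E|F_{1,\infty}(r)|^{2q}=\prod_{k\ge2}\phi(2qr^k/\sqrt k).\qquad∎$$

**The endpoint $q=1$.** Let $X$ be rotationally invariant. The proof of (iii) remains valid at $q=1$. For the other phases, suppose $\mathbb Ee^{\gamma_0|X|}<\infty$ for some $\gamma_0>\sqrt2$. Put $U(t)=\sum_ju_jt^j$, where $u_j=\mathbb E|X|^{2j}/(j!)^2$. Orthogonality of the monomials gives
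$$\sum_N\mathbb E|A_N|^2t^N=\frac{U(t)}{1-t}\;e^{-t}\prod_{k\ge2}e^{-t^k/k}U(t^k/k).$$
The $k$th factor is $1+O(k^{-2})$ in the $\ell^1$ norm on coefficients. So the expression after the fraction has absolutely summable coefficients, with sum $\mathfrak p_1$. Hence
$$\mathbb E|A_N|^2\sim\mathfrak p_1\sum_{j\le N}u_j\qquad\text{whenever }u_N=o\Big(\sum_{j\le N}u_j\Big).$$
In the universality phase of [GZ] the limit is $\mathfrak p_1U(1)$. For the tail $\kappa e^{-2t}$, formula (21) with $q=r=1$ gives $\mathbb E|A_N|^2\sim2\kappa\,\mathfrak p_1\sqrt{N/\pi}$.
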